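# Dispersed subspaces, stable laws and L-tauberian operators on rearrangement invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldera and González determined the spaces $L_p$ in which every dispersed subspace has an equi-integrable unit ball, and those in which this holds after passing to a further infinite-dimensional subspace. We solve the second problem for every separable rearrangement invariant space. We solve the first, together with its operator versions, outside one endpoint configuration, in which both answers are shown to occur. This gives a complete classification of separable Orlicz spaces, removing the restrictions in theorems of Astashkin. We also extend the entire Caldera–González theorem to the Lorentz spaces $L_{p,q}$.

## 1. Introduction

Scalars are real and subspaces are closed. Throughout, $X$ is a separable rearrangement invariant (r.i.) Banach space on $([0,1],\mathbb P)$, and $X''$ is its Köthe bidual. The *Fatou property* $X=X''$ is not assumed.

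A bounded set $C\subset X$ is *equi-integrable* if $\sup_{f\in C}\|f1_A\|\to0$ as $\mathbb P(A)\to0$. A subspace is *dispersed*, or strongly embedded, if norm convergence and convergence in measure agree on it.

An operator $T:X\to Y$ is *disjointly non-singular* (DNS) if $\liminf\|Td_k\|>0$ for every normalized disjoint sequence $(d_k)$. It is *L-tauberian*, written $T\in LW_+(X,Y)$, if every bounded set with relatively compact image is equi-integrable.

We study four properties of $X$.

- **(R)** Every dispersed subspace has an equi-integrable unit ball.
- **(T)** $\mathrm{DNS}(X,Y)=LW_+(X,Y)$ for every Banach space $Y$.
- **(O)** $LW_+(X,Y)$ is open for every Banach space $Y$.
- **(H)** Every infinite-dimensional dispersed subspace contains an infinite-dimensional subspace with an equi-integrable unit ball.

### Previous results

Caldera and González [CG, Theorem 1.1] proved that for $X=L_p$ each of (R), (T), (O) is equivalent to $p<2$. So are the two conditions (v), (vi) of Theorem D below. They also proved that (H) holds exactly when $p\ne2$. Property (R) for $p<2$ goes back to Rosenthal [R73], and (H) for $p>2$ rests on [HOS, Lemma 5.4]. A remark in [CG] asserts (H) for r.i. spaces with finite upper Boyd index and an upper $p$-estimate for some $p>2$.

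Novikov, Semenov and Tokarev obtained (R) for the Lorentz spaces $\Lambda_q(\varphi)$ with $q<2$; see [NST] and [A23, §2.3]. Related counterexamples in spaces without the Fatou property appear in [AS].

The best results for Orlicz spaces $L_M$ are due to Astashkin [A23, A24]. They assume that the Matuszewska–Orlicz indices at infinity satisfy $1<\alpha\le\beta<2$.

- If $t^{-1/\beta}\in L_M$, then (R) fails.
- The converse holds if $M$ is regularly varying, or if (R) is restricted to subspaces isomorphic to Orlicz sequence spaces.
- For general $M$, (R) holds if $1/\psi^{-1}\notin L_M$ for every $\psi$ in the Lindenstrauss–Tzafriri set $C_M^\infty$.

### New results

Let $\gamma_p$ be a symmetric $p$-stable variable, with $\mathbb Ee^{it\gamma_p}=e^{-|t|^p}$. Define
$$
\begin{aligned}
S(X)&=\{p\in(1,2]:\gamma_p\in X\},\\
U(X)&=\{p\in[1,2]:\text{some normalized disjoint sequence is dominated by the }\ell_p\text{ basis}\},\\
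D(X)&=\{p\in[1,2]:\text{some normalized disjoint sequence is equivalent to the }\ell_p\text{ basis}\}.
\end{aligned}
$$
Domination means $\|\sum a_kd_k\|\le C\|a\|_p$. Define $S(X'')$ in the same way as $S(X)$.

For $p<2$, we have $\gamma_p\in X$ if and only if $t^{-1/p}\in X$. The sets $S(X)$ and $S(X'')$ are empty or are intervals containing $2$. The set $U(X)$ is an interval containing $1$.

**Theorem A.** *For every separable r.i. space $X$, (R) and (T) are equivalent, and*
$$
\overline{U(X)}\cap S(X'')=\emptyset\ \Longrightarrow\ \mathrm{(R)}\ \Longrightarrow\ U(X)\cap S(X'')=\emptyset,
$$
$$
\overline{U(X)}\cap S(X)=\emptyset\ \Longrightarrow\ \mathrm{(O)}\ \Longrightarrow\ U(X)\cap S(X)=\emptyset.
$$

This decides all three properties unless $X$ has the Fatou property, $U(X)=[1,p)$ and $S(X)=[p,2]$ for some $p$. We do not classify that configuration. Section 8 shows that no criterion in terms of $U$ and $S$ alone can do so.

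For (H) there is no exceptional case.

**Theorem B.** *A separable r.i. space $X$ has (H) if and only if both of the following hold:*

*(a) $D(X)\cap S(X'')=\emptyset$;*

*(b) there is no random variable $Z$, independent of $\gamma_2$, with $Z\gamma_2\in X''\setminus X$.*

*In particular, if $X$ has the Fatou property, then (H) holds if and only if $D(X)\cap S(X)=\emptyset$.*

**Theorem C.** *Let $L_M$ be any separable Orlicz space on $[0,1]$, with indices $1\le\alpha\le\beta<\infty$ at infinity.*

1. *If $\beta<2$ and $\int_1^\infty M(u)u^{-\beta-1}\,du=\infty$, then (R), (T), (O), (H) all hold.*
2. *If $\alpha>2$, then (H) holds and (R), (T), (O) fail.*
3. *In every other case all four properties fail.*

**Theorem D.** *Let $X=L_{p,q}$ with $1<p<\infty$ and $1\le q<\infty$. The following are equivalent:*

- *(i) $q<2$ and $q\le p$;*
- *(ii) $X$ has (R);*
- *(iii) $X$ has (T);*
- *(iv) $X$ has (O);*
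- *(v) if $T\in LW_+(X,X)$, $C$ is bounded and $T(C)$ is equi-integrable, then $C$ is equi-integrable;*
- *(vi) $LW_+(X,X)$ is closed under composition.*

*Moreover, (H) fails if and only if $q=2$ or $p<q<2$.*

For $q=p$ this is [CG, Theorem 1.1] with $p>1$. The failure of (H), which is confined to $p=2$ in the scale $L_p$, thus occurs on the whole triangle $1<p<q<2$.

## 2. Tools

Normalize $X$ so that $\|f\|_1\le\|f\|\le\|f\|_\infty$. Its norm is order continuous, and $X$ is the closure of $L_\infty$ in $X''$, with the same norm. Membership and norm depend only on the law, so we use them for variables on other probability spaces too.

We write $f\otimes g$ for $(\omega,\omega')\mapsto f(\omega)g(\omega')$. We write $f\oplus g$ for the function obtained by placing compressed copies of $f$ and $g$ on the two halves of $[0,1]$. Dilations are bounded on $X$ and $X''$, so this identifies $X\oplus X$ with $X$. The letters $\varepsilon_k$ denote independent random signs.

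**Equi-integrability.** A bounded set $C$ is equi-integrable exactly when $\sup_{f\in C}\|(|f|-R)_+\|\to0$ as $R\to\infty$. Relatively compact sets have this property. It is preserved by sums, solid hulls and uniform approximation. An equi-integrable sequence tending to $0$ in measure tends to $0$ in norm. Hence a subspace with an equi-integrable ball is dispersed.

We use two standard forms of Kadec–Pełczyński disjointification.

- A sequence in $X$ tending to $0$ in measure has a subsequence $(v_k)$ with $\sum\|v_k-d_k\|<\infty$ for some disjoint sequence $(d_k)$.
- If a bounded set $C$ is not equi-integrable, there are $x_k\in C$ and disjoint sets $A_k$ with $\inf\|x_k1_{A_k}\|>0$.

Averaging $(\sum_j\varepsilon_j1_{A_j})(\sum_k\varepsilon_ka_kx_k)$ over the signs gives
$$
\Big\|\sum a_kx_k1_{A_k}\Big\|\le\mathbb E_\varepsilon\Big\|\sum\varepsilon_ka_kx_k\Big\|.\tag{1}
$$

**Lemma 2.1.** *Let $(f_n)$ be bounded in $X$ and converge in law to $f$. Then $f\in X''$. If $(f_n)$ is equi-integrable, then $f\in X$.*

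*Proof.* The decreasing rearrangements converge almost everywhere, so $\|f\|_{X''}\le\liminf\|f_n\|$. For the second assertion, apply this to $(|f_n|-R)_+$ and let $R\to\infty$. ∎

**Stable variables.** If $\gamma^{(k)}$ are independent copies of $\gamma_p$, then $\sum a_k\gamma^{(k)}$ has the law of $\|a\|_p\gamma_p$. Also, $\gamma_p$ has the law of $W\otimes\gamma_2$ for some $W\ge0$.

**Subspaces of $L_1$.** Let $E\subset X$ be infinite-dimensional and dispersed. The norms of $X$ and $L_1$ are equivalent on $E$, and $E$ is strongly embedded in $L_1$. The following classical results apply.

**(F1)** (Kadec–Pełczyński; Rosenthal [R73].) The space $E$ is reflexive, its ball is uniformly integrable in $L_1$, and $p(E):=\sup\{q:E\text{ has type }q\}$ belongs to $(1,2]$.

**(F2)** (Maurey–Pisier and Krivine; see [MP].) For every $n$ and $\epsilon>0$, the space $(E,\|\cdot\|_1)$ contains a $(1+\epsilon)$-isomorphic copy of $\ell_{p(E)}^n$.

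**(F3)** (Aldous's theorem in its random measure form [Al, §3].) There are $p\in(1,2]$, a nonzero $Z\ge0$ in $L_1$, and $x_n\in E$ such that
$$
\mathbb E[1_Ae^{itx_n}]\to\mathbb E[1_Ae^{-|tZ|^p}]\qquad\text{for all measurable }A\text{ and all }t\in\mathbb R .
$$

**Operators.** We use the following facts from [CG, §§1–3]. Those about DNS operators are from [GMM, Bi].

**(F4)** An operator $T$ is DNS if and only if $\ker(T+K)$ is dispersed for every compact $K$. It is L-tauberian if and only if each of these kernels has an equi-integrable ball. Quotient maps with dispersed kernel are DNS, and $\mathrm{DNS}(X,Y)$ is open. An operator with closed range is L-tauberian if and only if its kernel has an equi-integrable ball.

In particular, (R) $\Leftrightarrow$ (T) $\Rightarrow$ (O).

## 3. Dispersed subspaces force stable tails

**Proposition 3.1.** *Let $E\subset X$ be infinite-dimensional and dispersed, and let $p=p(E)$. Then $\gamma_p\in X''$. If the ball of $E$ is equi-integrable, then $\gamma_p\in X$.*

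For $p<2$, under extra hypotheses on $X$, one could combine [GL] with [A16]. We give a direct proof for all $X$, in the spirit of the Plotkin–Rudin equimeasurability theorem.

*Proof.* Let $\mathcal L$ be the weak closure of the set of laws of those $f\in E$ with $\|f\|_1\le1$. By (F1), it is a compact metrizable, uniformly integrable family. Choose $\delta>0$ such that $\mathbb E[|f|1_A]<1/2$ whenever $f$ has law in $\mathcal L$ and $\mathbb P(A)<\delta$.

*Step 1: an isometric copy of $\ell_p^n$ with equal marginals.* Fix $n$. Given $j$ and $N$, (F2) provides $g_1,\dots,g_N\in E$ with
$$
(1-1/j)\|a\|_p\le\Big\|\sum a_kg_k\Big\|_1\le\|a\|_p .
$$
If $N$ is large, compactness of $\mathcal L$ shows that $n$ of these functions have laws within distance $1/j$ of one another.

Let $j\to\infty$ and take a subsequential limit in law of these $n$-tuples. By uniform integrability we obtain a random vector $F=(F_1,\dots,F_n)$ whose coordinates have a common law $\nu_n\in\mathcal L$, and for which $\mathbb E|\langle a,F\rangle|=\|a\|_p$ for all $a\in\mathbb R^n$.

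*Step 2: comparison with a stable vector.* Put $\theta=\gamma_p/\mathbb E|\gamma_p|$, and let $\Theta$ consist of $n$ independent copies of $\theta$. Then $\mathbb E|\langle a,F\rangle|=\mathbb E|\langle a,\Theta\rangle|$ for all $a$.

A finite even measure $\rho$ on the sphere is determined by its cosine transform $a\mapsto\int|\langle a,v\rangle|\,d\rho(v)$ [Sch, §3.5]. Apply this to the symmetrization of the measure $B\mapsto\mathbb E[|F|;\,F/|F|\in B]$ and to its analogue for $\Theta$. It follows that
$$
\mathbb E\Phi(F)=\mathbb E\Phi(\Theta)\tag{2}
$$
for every nonnegative, even, positively $1$-homogeneous Borel function $\Phi$.

*Step 3: the tail estimate.* Fix $u>0$ and put $\kappa=\mathbb P(|\theta|>2u)>0$. Let $h(x)=\frac1n\sum|x_k|$. Let $\Gamma_n$ be the symmetric cone of nonzero $x\in\mathbb R^n$ having at least $\kappa n/2$ coordinates with $|x_k|\ge uh(x)$.

By the law of large numbers, $h(\Theta)\to1$ in $L_1$ and $\mathbb P(\Theta\in\Gamma_n)\to1$. Applying (2) to $\Phi=h1_{\Gamma_n}$ gives $\mathbb E[h(F);F\in\Gamma_n]\ge3/4$ for large $n$. Hence the event
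$$
A_n=\{F\in\Gamma_n,\ h(F)\ge1/4\}
$$
satisfies $\mathbb E[h(F)1_{A_n}]\ge1/2$. By the choice of $\delta$, we have $\mathbb P(A_n)\ge\delta$.

On $A_n$, at least $\kappa n/2$ coordinates satisfy $|F_k|\ge u/4$. Therefore $\nu_n\{|x|\ge u/4\}\ge\delta\kappa/2$ for large $n$.

Let $f$ have as its law a cluster point of $(\nu_n)$ in $\mathcal L$. Since $\{|x|\ge u/4\}$ is closed,
$$
\mathbb P(|f|\ge u/4)\ge\tfrac\delta2\,\mathbb P(|\theta|>2u)\qquad(u>0).
$$
Lemma 2.1 gives $f\in X''$, and $f\in X$ if the ball of $E$ is equi-integrable. Boundedness of dilations transfers these conclusions to $\theta$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $1<p\le2$, and let $Z\ge0$ be nonzero with $Z\otimes\gamma_p\in X''$. There is an isomorphic embedding $V:\ell_p\to X$ with dispersed range such that $Vw_j\to Z\otimes\gamma_p$ in law for every normalized weakly null sequence $(w_j)$.*

*Proof.* Realize $Z,\gamma^{(1)},\gamma^{(2)},\dots$ as independent variables on $[0,1]$, and put $g_k=Z\gamma^{(k)}$. Choose $c>0$ with $\mathbb P(|g_1|>2c)\ge2c$. Put $u_k=g_k1_{\{|g_k|\le R_k\}}\in L_\infty$, with $R_k$ so large that $\sum\|g_k-u_k\|_1\le c^2$.

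The variable $2u_k-g_k$ is $g_k$ times a sign depending only on $|g_k|$. Conditioning on $Z$ and all $|\gamma^{(k)}|$ shows that the sequences $(2u_k-g_k)$ and $(g_k)$ have the same law. Their average is $(u_k)$, so
$$
\Big\|\sum a_ku_k\Big\|\le\|Z\otimes\gamma_p\|_{X''}\|a\|_p .
$$
Define $Ve_k=u_k$. If $\|a\|_p=1$, then $\sum a_kg_k$ has the law of $g_1$, and Markov's inequality gives $\mathbb P(|Va|>c)\ge c$. Thus $V$ is bounded below and has dispersed range.

Finally, $\|Vw_j-\sum_kw_j(k)g_k\|_1\le\sum_k|w_j(k)|\,\|u_k-g_k\|_1\to0$. ∎

The next construction follows the examples in [A23] and [CG].

**Lemma 4.2.** *If $U(X)\cap S(X'')\ne\emptyset$, then (R) fails. If $D(X)\cap S(X'')\ne\emptyset$, then (H) fails.*

*Proof.* Take $p$ in the intersection and a corresponding disjoint sequence $(d_k)$. Define $A:\ell_p\to X$ by $Ae_k=d_k$, and take $V$ from Lemma 4.1 with $Z=1$. Put
$$
E=\{Va\oplus Aa:a\in\ell_p\}.
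$$
Convergence to $0$ in measure in $E$ forces $\|a\|_p\to0$, so $E$ is dispersed. The bounded sequence $Ve_k\oplus d_k$ is not equi-integrable, so (R) fails.

Suppose also that $A$ is bounded below. Every infinite-dimensional subspace of $\ell_p$ contains a normalized weakly null sequence $(w_j)$. Then $Aw_j\to0$ almost everywhere but not in norm, so $(Vw_j\oplus Aw_j)$ is not equi-integrable. Hence (H) fails. ∎

**The implications for (R).** Lemma 4.2 gives the second implication. For the first, suppose that $E$ is dispersed and its ball is not equi-integrable. Then $E$ is infinite-dimensional.

Choose $x_k$ in its ball and disjoint sets $A_k$ with $\inf\|x_k1_{A_k}\|>0$. By (1),
$$
q\in U(X)\quad\text{whenever }E\text{ has type }q.\tag{3}
$$
Thus $p(E)\in\overline{U(X)}$. Proposition 3.1 gives $p(E)\in S(X'')$, so these two sets intersect.

**(O) implies $U(X)\cap S(X)=\emptyset$.** Suppose $p$ lies in the intersection. Let $N\subset X$ be spanned by independent copies $\gamma^{(k)}$ of $\gamma_p$. All unit vectors of $N$ have the same law, so its ball is equi-integrable. There is a bounded $A:N\to X$ with $A\gamma^{(k)}=d_k$, where $(d_k)$ is normalized and disjoint.

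Let $T:X\to\ell_\infty$ be the quotient map onto $X/N$ followed by an isometric embedding. By (F4), $T$ is L-tauberian.

For $0<\lambda\|A\|<1/2$, the restriction of $T$ to $(I+\lambda A)N$ has norm at most $2\lambda\|A\|$. Extend this restriction to $B_\lambda:X\to\ell_\infty$ with the same norm. Then $T-B_\lambda$ annihilates the bounded sequence $\gamma^{(k)}+\lambda d_k$, which is not equi-integrable. So $T-B_\lambda$ is not L-tauberian. Since $\|B_\lambda\|\to0$ as $\lambda\to0$, (O) fails.

**$\overline{U(X)}\cap S(X)=\emptyset$ implies (O).** If $X=X''$, then (R) holds, and hence so does (O).

Otherwise take $0\le f\in X''\setminus X$. Its truncations are not Cauchy, so there are $R_k\uparrow\infty$ for which the functions $f1_{\{R_k<f\le R_{k+1}\}}$ have norms bounded below. These functions are equivalent to the $c_0$ basis. Hence $U(X)=[1,2]$, and the hypothesis gives $S(X)=\emptyset$.

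By Proposition 3.1, no infinite-dimensional subspace has an equi-integrable ball. An operator that is not upper semi-Fredholm is compact on some infinite-dimensional subspace [LT, Proposition 2.c.4], so it cannot be L-tauberian. Together with (F4), this shows that $LW_+(X,Y)$ is the set of upper semi-Fredholm operators, which is open. ∎

**Remark.** If $X\ne X''$, we have shown that (R) is equivalent to $\gamma_2\notin X''$, and (O) to $\gamma_2\notin X$. So the closure of $L_\infty$ in $\exp L^2$ has (O) but not (R).

## 5. Proof of Theorem B

**Necessity.** If (a) fails, apply Lemma 4.2. If (b) fails for $Z$, apply Lemma 4.1 to $|Z|$ with $p=2$. Every infinite-dimensional subspace of $V(\ell_2)$ contains a bounded sequence converging in law to $|Z|\otimes\gamma_2\notin X$. By Lemma 2.1, its ball is not equi-integrable.

**Sufficiency.** Assume (a) and (b), and let $E$ be infinite-dimensional and dispersed. Take $p$, $Z$ and $(x_n)$ from (F3), and write $\gamma=\gamma_p$.

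The sequence $(x_n)$ converges in law to $Z\otimes\gamma$. It is therefore bounded in measure, and hence in norm because $E$ is dispersed. By Lemma 2.1, $Z\otimes\gamma\in X''$. This variable has the law of $(Z\otimes W)\otimes\gamma_2$, so (b) gives $Z\otimes\gamma\in X$. Since $Z\neq0$, also $\gamma\in X$. By (a),
$$
p\notin D(X).\tag{4}
$$

By order continuity, choose simple functions $0=Z_0\le Z_1\le\dots\le Z$ and finite-valued Borel functions $s_k:\mathbb R\to\mathbb R$ such that, for $k\ge1$,
$$
\|(Z-Z_k)\otimes\gamma\|\le2^{-k},\qquad\|Z_k\|_\infty\,\|\gamma-s_k(\gamma)\|\le2^{-k}.\tag{5}
$$

*Step 1: coupling.* This step uses a quantile coupling of the kind familiar from the subsequence principle. We construct $n_1<n_2<\cdots$ and simple functions $\eta_k$ on $[0,1]$ with three properties. The function $\eta_k$ has the law of $s_k(\gamma)$. It is independent of the finite algebra
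$$
\mathcal F_k=\sigma(Z_1,\dots,Z_k,\eta_1,\dots,\eta_{k-1}).
$$
Finally,
$$
\|x_{n_k}-Z_k\eta_k\|_1\le2^{2-k}.\tag{6}
$$

Let $A$ be an atom of $\mathcal F_k$, with its normalized measure, and let $z$ be the value of $Z_k$ on $A$. Let $Q_n$ and $Q$ be the quantile functions of $x_n$ and $Z\otimes\gamma$ conditioned on $A$. Let $\widetilde Q$ be the quantile function of $s_k(\gamma)$.

By (F3) and uniform integrability, $Q_n\to Q$ in $L_1(0,1)$. Monotone rearrangement is an $L_1$ contraction, so
$$
\|Q-z\widetilde Q\|_1\le\mathbb E\big[\,|Z\otimes\gamma-Z_k\otimes s_k(\gamma)|\ \big|\ A\big].
$$
By (5), the average of the right side over the atoms is at most $2^{1-k}$.

Choose $n_k>n_{k-1}$ with $\|Q_{n_k}-Q\|_1\le2^{-k}$ for every atom. Since the measure on $A$ is nonatomic, Ryff's theorem [BS, Ch. 2, §7] gives a uniformly distributed $\tau:A\to(0,1)$ with $x_{n_k}=Q_{n_k}\circ\tau$ on $A$. Put $\eta_k=\widetilde Q\circ\tau$ on $A$.

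Then (6) holds. The conditional law of $\eta_k$ on every atom is that of $s_k(\gamma)$, which gives the other two properties.

*Step 2: the functions $Z_k\eta_k$ span a subspace with equi-integrable ball.* Put $\Delta_m=Z_m-Z_{m-1}$. For finitely supported $a$, define
$$
V_ma=\Delta_m\sum_{k\ge m}a_k\eta_k .
$$
The variables $(\eta_k)_{k\ge m}$ are independent, and jointly independent of $\mathcal F_m$. Hence $V_ma$ has the law of
$$
\Delta_m\otimes\sum_{k\ge m}a_k\gamma^{(k)}+\Delta_m\otimes\sum_{k\ge m}a_k\big(s_k(\gamma^{(k)})-\gamma^{(k)}\big).
$$

Suppose $\|a\|_p\le1$. The first term has the law of $c\,\Delta_m\otimes\gamma$ for some $0\le c\le1$. The second is dominated in modulus by the fixed function
$$
\sum_{k\ge m}\|Z_k\|_\infty\,|s_k(\gamma^{(k)})-\gamma^{(k)}|,
$$
which belongs to $X$ and has norm at most $2^{1-m}$.

So $V_m$ extends to an operator $\ell_p\to X$ mapping the ball to an equi-integrable set. By (5), $\|V_m\|\le2^{2-m}$ for $m\ge2$. Consequently $V=\sum_mV_m$ also maps the ball to an equi-integrable set. It satisfies $Ve_k=Z_k\eta_k$.

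If $a$ is supported in $[N,\infty)$, then $Va=Z_N\sum a_k\eta_k+\sum_{m>N}V_ma$. The same estimates give
$$
\|Va\|\ge\big(\|Z_N\otimes\gamma\|-2^{1-N}-2^{2-N}\big)\|a\|_p .
$$
Fix $N$ for which the constant on the right is positive, and call it $b$.

*Step 3: removing the error.* By (6), the formula $Be_k=x_{n_k}$ defines a bounded operator $\ell_p\to L_1$. Its range lies in $E$, so it is bounded into $X$.

The vectors $v_k=(B-V)e_k$ tend to $0$ in measure. Choose an infinite set $I\subset[N,\infty)$ and disjoint $d_k$ with $\sum_{k\in I}\|v_k-d_k\|<\infty$.

If $B-V$ were bounded below on some tail of $\ell_p(I)$, a further tail of $(d_k)$ would be equivalent to the $\ell_p$ basis. This contradicts (4). Hence there is a normalized block sequence $(w_j)$ in $\ell_p(I)$ with $\sum\|(B-V)w_j\|<b/2$.

On $[w_j]$, the operator $B-V$ is compact and has norm less than $b/2$. Thus $B$ is bounded below on $[w_j]$ and maps its ball to an equi-integrable set. The subspace $B([w_j])\subset E$ is as required. ∎

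**Remark.** For spaces with the Fatou property, Theorem B proves the assertion of [CG] about upper $p$-estimates, $p>2$, without any Boyd index hypothesis. The Fatou property is needed in that assertion. Indeed, let $X$ be the closure of $L_\infty$ in $L_{p,\infty}$ with $p>2$. It has an upper $p$-estimate and Boyd indices equal to $p$. But $Z(t)=t^{-1/p}$ violates (b), since $\mathbb P(|Z\otimes\gamma_2|>u)\asymp u^{-p}$ for large $u$.

## 6. Proof of Theorem C

The space $L_M$ has the Fatou property. It contains a disjoint sequence equivalent to the $\ell_r$ basis exactly when $r\in[\alpha,\beta]$; see [LT73] and [A23, §2.2]. It also satisfies a lower $s$-estimate for every $s>\beta$. With $b=\min(\beta,2)$, it follows that
$$
U(L_M)=[1,b],\qquad D(L_M)=[\alpha,\beta]\cap[1,2].
$$
By Theorem A, each of (R), (T), (O) is equivalent to $b\notin S(L_M)$. By Theorem B, (H) fails exactly when $\alpha\le2$ and $b\in S(L_M)$.

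Since $M$ has polynomial growth, $2\in S(L_M)$. For $1<b<2$, the substitution $u=t^{-1/b}$ shows that $b\in S(L_M)$ if and only if $\int_1^\infty M(u)u^{-b-1}du<\infty$. For $b=1$, the integral diverges by convexity and $b\notin S(L_M)$. Thus $b\notin S(L_M)$ is precisely case 1, and the theorem follows. ∎

## 7. Proof of Theorem D

Give $X=L_{p,q}$ an equivalent r.i. norm. It has the Fatou property, and every normalized disjoint sequence has a subsequence equivalent to the $\ell_q$ basis [CD]. Also, $t^{-1/r}\in X$ exactly when $r>p$. Hence
$$
U(X)=[1,\min(q,2)],\qquad D(X)=\{q\}\cap[1,2],\qquad S(X)=\{2\}\cup\{r:p<r<2\}.
$$
Theorems A and B give the equivalence of (i)–(iv) and the statement about (H). The implication (v) $\Rightarrow$ (vi) follows from the definitions.

**(i) $\Rightarrow$ (v).** The case $q=p$ is in [CG, Theorem 1.1]. Otherwise choose $s$ with $q<s<\min(p,2)$. Then $X\subset L_s$, and $X$ has type $q$ [Cr].

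An L-tauberian operator $T$ satisfies
$$
\|x\|\le K(\|Tx\|+\|x\|_1)
$$
for some $K$. If not, some normalized sequence would be equi-integrable and tend to $0$ in measure.

Suppose $C$ is bounded and not equi-integrable, while $T(C)$ is equi-integrable. By (1) and the structure of disjoint sequences, there are $x_k\in C$ and $c>0$ such that
$$
cn^{1/q}\le\mathbb E\Big\|\sum_{k\le n}\varepsilon_kx_k\Big\|\le K\,\mathbb E\Big\|\sum_{k\le n}\varepsilon_kTx_k\Big\|+O(n^{1/s}).
$$
The last term comes from the type $s$ inequality in $L_s$.

Given $\epsilon>0$, write $Tx_k=y_k+z_k$ with $|y_k|\le R$ and $\|z_k\|\le\epsilon$. Khintchine's inequality in $L_{2p}\subset X$ and the type $q$ inequality bound the last expectation by $K'(R\sqrt n+\epsilon n^{1/q})$. Divide by $n^{1/q}$, let $n\to\infty$, and then let $\epsilon\to0$. This gives $c\le0$, a contradiction.

It remains to show that (vi) fails when $q\ge2$ or $p<q<2$.

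**The case $q\ge2$.** We argue as in [CG]. The projection $P$ onto the span of the Rademacher functions $r_k$ is bounded on $X$ by interpolation. That span has an equi-integrable ball by Khintchine's inequality, so $I-P$ is L-tauberian.

Take a normalized disjoint sequence $(d_k)$ equivalent to the $\ell_q$ basis, and define a bounded operator $A$ on $[r_k]$ by $Ar_k=d_k$. For small $\lambda>0$, the isomorphism $(I+\lambda AP)^{-1}$ exists and is L-tauberian. However, $(I-P)(I+\lambda AP)^{-1}$ annihilates the sequence $r_k+\lambda d_k$, which is not equi-integrable.

**The case $p<q<2$.** We replace $I-P$ by an operator built from the classical eigenfunctions of the Hardy operator.

**Lemma 7.1.** *If $1<p<q<2$, there is a surjective operator $T_0:L_{p,q}\to L_{p,q}$ whose kernel is isomorphic to $\ell_q$ and has an equi-integrable ball.*

*Proof.* Let $\Lambda=\mathbb N\times(0,1)$. For $1<s<q$, put $\Sigma_s=L_s(\Lambda)+L_2(\Lambda)$. Let $\theta=1-1/q$ and define
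$$
GF(k,t)=F(k,t)-\frac\theta t\int_0^tF(k,\tau)\,d\tau .
$$
Hardy's inequality shows that $G$ is bounded on $\Sigma_s$.

*The operator $G$ is onto.* Suppress $k$, and extend functions by zero for $t>1$. Given $\Phi$, put
$$
y(t)=t^\theta\int_e^t\tau^{-\theta}\Phi(\tau)\,d\tau,\qquad F=y'=\Phi+\theta y/t,
$$
where the endpoint is $e=0$ for $\Phi\in L_2(\Lambda)$ and $e=1$ for $\Phi\in L_s(\Lambda)$. In these two cases, $y(t)/t$ equals respectively
$$
\int_0^1v^{-\theta}\Phi(vt)\,dv\qquad\text{and}\qquad-\int_1^\infty v^{-\theta}\Phi(vt)\,dv .
$$
Since $\theta+1/2<1<\theta+1/s$, Minkowski's inequality shows that $y/t$ and $F$ lie in the same space as $\Phi$. For each $k$, both $y'$ and $y/t$ are integrable, so $y(0+)=0$. Hence $GF=\Phi$.

*The kernel of $G$.* Solving $y'=\theta y/t$ shows that kernel elements have the form $F(k,t)=a_kt^{-1/q}$. The space $\Sigma_s$ is the Orlicz space associated with $\min(u^s,u^2)$, and
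$$
\int_0^1\min\big(a^st^{-s/q},\,a^2t^{-2/q}\big)\,dt\asymp a^q\qquad(0\le a\le1).
$$
So such an $F$ belongs to $\Sigma_s$ exactly when $a\in\ell_q$, and then $\|F\|_{\Sigma_s}\asymp\|a\|_q$.

*Transfer to $[0,1]$.* Take mutually independent signs $\varepsilon_k$ and uniform variables $\xi_k$ on $[0,1]$. Define $JF=\sum_k\varepsilon_kF(k,\xi_k)$. Then $\|JF\|_s\le\min(\|F\|_s,\|F\|_2)$, so $J:\Sigma_s\to L_s$ is bounded.

Rosenthal's inequality [R70] gives $\|JF\|_{s'}\le C\max(\|F\|_{s'},\|F\|_2)$, where $1/s+1/s'=1$. By duality,
$$
J^*f(k,t)=\mathbb E[\varepsilon_kf\mid\xi_k=t]
$$
defines a bounded operator $L_s\to\Sigma_s$. It satisfies $J^*J=I$.

Put $T_0=I-JJ^*+JGJ^*$. In the decomposition $L_s=\ker J^*\oplus J(\Sigma_s)$, this operator is $I\oplus G$. So it is surjective on $L_s$ for every $1<s<q$. Its kernel
$$
N=\Big\{\sum a_k\varepsilon_k\xi_k^{-1/q}:a\in\ell_q\Big\}
$$
does not depend on $s$, and each of these $L_s$ norms is equivalent on $N$ to $\|a\|_q$.

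*Interpolation.* Choose $1<s_0<p<s_1<q$. Then $X=(L_{s_0},L_{s_1})_{\vartheta,q}$ for a suitable $\vartheta$, so $T_0$ is bounded on $X$ with kernel $N$. The ball of $N$ is bounded in $L_{s_1}$, hence equi-integrable in $X$.

Let $g\in X$. Choose $f$ with $T_0f=g$ and $\|f\|_{s_0}\le C\|g\|_{s_0}$. For any decomposition $g=g_0+g_1$ with $g_i\in L_{s_i}$, choose preimages $f_i$ with $\|f_i\|_{s_i}\le C\|g_i\|_{s_i}$. Then $h=f-f_0-f_1\in N$, so
$$
\|h\|_{s_1}\le C'(\|g_0\|_{s_0}+\|g_1\|_{s_1}).
$$
The decomposition $f=f_0+(f_1+h)$ shows that the $K$-functionals satisfy $K(t,f)\le C''K(t,g)$ for $0<t\le1$. Since $L_{s_1}\subset L_{s_0}$, this gives $f\in X$. ∎

To finish the proof of Theorem D, choose normalized disjoint indicator functions $(d_k)$ equivalent to the $\ell_q$ basis. Let $P$ be the averaging projection onto $[d_k]$, and let $\Gamma:[d_k]\to N$ be an isomorphism. Define operators on $X$ by
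$$
T_1x=(I-P)x\oplus\Gamma Px,\qquad T_2(x\oplus y)=x\oplus T_0y .
$$
The first is an isomorphic embedding. The second is surjective with kernel $0\oplus N$. Both are L-tauberian by (F4), but $T_2T_1d_k=0$ for all $k$. Hence (vi) fails. ∎

## 8. The endpoint in Theorem A

**Proposition 8.1.** *There are two separable r.i. spaces with the Fatou property, both with $U=[1,2)$ and $S=\{2\}$, of which exactly one has (R).*

*Proof.* Let $\|c\|_{2,1}=\sum_nc_n^*n^{-1/2}$ be the norm of $\ell_{2,1}$. For $b\in\{0,3\}$, put $w_j=(1+j)^{-b}2^{j/2}$ and define $X_b$ by
$$
\|f\|=\|(c_j(f))_{j\ge0}\|_{2,1},\qquad c_j(f)=w_j\int_0^{2^{-j}}f^* .
$$
Monotone and dominated convergence give the Fatou property and order continuity. Inserting the tails of $\gamma_p$ shows that $S(X_b)=\{2\}$.

*Computation of $U$.* Let $d_k$ be normalized indicators of disjoint sets of measure $2^{-k}$. Then $c_j(d_k)\le(1+|j-k|)^32^{-|j-k|/2}$. By the triangle inequality,
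$$
\Big\|\sum a_kd_k\Big\|\le C\|a\|_{2,1}.\tag{7}
$$
Hence $[1,2)\subset U(X_b)$.

Now let $(h_k)$ be any normalized disjoint sequence. If the support of $h_k$ has measure at most $2^{-m}$, then $\|h_k\|_1\le1/w_m$. So $c_j(h_k)\to0$ for each $j$. Also $c_j(\sum a_kh_k)\ge\max_k|a_k|c_j(h_k)$. Therefore a subsequence of $(h_k)$ dominates a seminormalized block sequence of $\ell_{2,1}$.

If the sup norms of the blocks tend to $0$, a subsequence is equivalent to the $\ell_1$ basis [LT, Proposition 4.e.3]. Otherwise a subsequence dominates the basis of $\ell_{2,1}$. Neither is dominated by the $\ell_2$ basis, so $2\notin U(X_b)$.

*The space $X_0$ has (R).* Since $\ell_{2,1}\subset\ell_2$, we have $X_0\subset L_2$. Every dispersed subspace is therefore isomorphic to a Hilbert space and has type $2$. By (3), a failure of (R) would give $2\in U(X_0)$.

*The space $X_3$ fails (R).* Take independent symmetric $f_k$ with $\mathbb P(|f_k|>u)=u^{-2}\log(eu)$ for $u\ge1$. Put $\psi(t)=\mathbb E\min(1,t^2f_1^2)$. For $0<t\le1$, this equals $t^2\log^2(e/t)$.

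Suppose $\sum\psi(|a_k|)<1$. Truncation and Chebyshev's inequality give
$$
\mathbb P\Big(\Big|\sum a_kf_k\Big|>u\Big)\le\sum\psi(|a_k|/u)\le u^{-2}\log^2(eu)\qquad(u\ge1).
$$
Since $t^{-1/2}\log(e/t)\in X_3$, these sums are uniformly bounded in $X_3$. Moreover $a_n^*\le n^{-1/2}$, so Cauchy–Schwarz gives
$$
\|a\|_{2,1}^2\le\sum_n\psi(a_n^*)\cdot\sum_n\frac4{n\log^2(en)}\le C .
$$
Together with (7), this shows that $\sum\psi(|a_k|)<1$ implies $\|\sum a_k(f_k\oplus d_k)\|\le C'$.

Suppose that finite sums $\sum_ka_k^{(n)}(f_k\oplus d_k)$ tend to $0$ in measure. The degenerate convergence criterion for sums of independent symmetric variables gives $\sum_k\psi(\lambda|a_k^{(n)}|)\to0$ for every $\lambda>0$. By the preceding bound, the sums tend to $0$ in norm.

Thus $[f_k\oplus d_k]$ is dispersed. It contains the bounded sequence $f_k\oplus d_k$, which is not equi-integrable. ∎
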